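\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\sca}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\title{The complex Airy operator with a transmission condition:\\
a short proof of the Grebenkov--Helffer--Henry theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Grebenkov, Helffer and Henry
on the operator $-d^2/dx^2+ix$ with a semi-permeable barrier at the origin.
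The theorem states that the semigroup is contracting and the spectrum
discrete, characterizes and localizes the eigenvalues, and asserts the
completeness of the generalized eigenfunctions. In the proof of
completeness, the asymptotic analysis of the resolvent is replaced by one
integration by parts on the half-line.
\end{abstract}

\section{Introduction}\label{s1}

Nuclear spins that diffuse in a magnetic field gradient carry a
magnetization governed by the Bloch--Torrey equation \cite{To}. In one
dimension and in suitable units, this is the evolution equation of the
complex Airy operator
\[
 -\frac{d^2}{dx^2}+ix\,.
\]
The spectrum of this operator is entirely due to boundaries. On the line it
is empty. On a half-line with the Dirichlet or Neumann condition, it
consists of the rotated zeros of the Airy function $\Ai$ or of $\Ai'$, and
the eigenfunctions are complete (see \cite{Hel} and \cite[Section~3]{GHH}).

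A membrane of permeability $\kappa\ge0$ at the origin is modeled by the
transmission condition
\begin{equation}\label{trans}
 u'(0_+)=u'(0_-)=\kappa\,[u]\,,\qquad [u]:=u(0_+)-u(0_-)\,.
\end{equation}
We denote by $\A_1^+$ the operator $-d^2/dx^2+ix$ in
$L^2(\R_-)\times L^2(\R_+)=L^2(\R)$ with domain
\[
 \CD(\A_1^+)=\bigl\{u\in H^2(\R_-)\times H^2(\R_+):\ xu\in L^2(\R)
 \text{ and \eqref{trans} holds}\bigr\}\,.
\]

Grebenkov, Helffer and Henry \cite{GHH} proved Theorem~\ref{main} below for
this operator. They construct $\A_1^+$ by a generalized Lax--Milgram theorem
and compute the kernel of its resolvent. The hardest point is completeness.
Since $\A_1^+$ is not sectorial, their Phragm\'en--Lindel\"of argument needs
a resolvent bound on the positive real axis, which lies inside the numerical
range. They obtain it from the asymptotics of the Hilbert--Schmidt norms of
the resolvent on the line and of the Dirichlet resolvent
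\cite[Appendices B and C]{GHH}, followed by comparisons between the
Dirichlet, Neumann and transmission problems. The later account by Almog,
Grebenkov and Helffer \cite[Section~3]{AGH} relies on the same bound, and we
know of no other proof.

Our proof of completeness does not involve the resolvent. We work with the
decaying solution $\psi_\lambda$ of the differential equation that has a
continuous derivative and a unit jump at the origin. If $h$ is orthogonal to
the generalized eigenfunctions, then $\sca{\psi_\lambda}{h}$ is divisible by
the characteristic function. We bound the quotient by two half-line terms and
control these by an elementary inequality (Lemma~\ref{key}). A second use of
that inequality separates the two half-lines. The family $\psi_\lambda$ also
yields the semigroup and the spectrum, and the localization of the
eigenvalues follows from Rouch\'e's theorem. The only asymptotic information
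on $\Ai$ that we use is the upper bound \eqref{airy}.

Several ideas are borrowed. Division by the characteristic function is
Levinson's method. It was applied on the half-line by Savchuk and Shkalikov
\cite{SS} to the complex Airy operator, and by Tumanov \cite{Tu} to the
potential $cx^{2/3}$. From \cite{GHH} we keep the characteristic function,
the rescaling in Section~\ref{s4}, the comparison with $\kappa=0$, and the
choice of the real axis as an additional ray. Formula \eqref{krein} is an
instance of Krein's formula. The moment argument that ends the proof is
standard (compare \cite{SS}).

Section~\ref{s2} recalls, with proofs, what we need about the problem without
barrier. The semigroup and the spectrum are treated in Section~\ref{s3}, the
localization in Section~\ref{s4}, and completeness in Section~\ref{s5}. Two
appendices state the textbook facts on the Airy function and on entire
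functions that we use. No result of \cite{GHH} is assumed.

\begin{theorem}[Grebenkov--Helffer--Henry]\label{main}
Let $\kappa\ge0$.
\begin{enumerate}
\item[(i)] The operator $-\A_1^+$ generates a contraction semigroup. The
spectrum of $\A_1^+$ is discrete, and its eigenvalues are the solutions of
\[
 2\pi\,\Ai'(e^{2\pi i/3}\lambda)\,\Ai'(e^{-2\pi i/3}\lambda)+\kappa=0\,.
\]
\item[(ii)] Let $\lambda_n^\pm=e^{\pm2\pi i/3}a_n'$, where the $a_n'$ are the
zeros of $\Ai'$. There is an $N$ such that, for $n\ge N$, the ball
$B(\lambda_n^\pm,2\kappa|\lambda_n^\pm|^{-1})$ contains exactly one eigenvalue
of $\A_1^+$.
\item[(iii)] The generalized eigenfunctions of $\A_1^+$ span a dense subspace
of $L^2(\R_-)\times L^2(\R_+)$.
\end{enumerate}
\end{theorem}

For $\kappa=0$ the ball in (ii) is understood as its center. For $\kappa>0$ it
may be taken open or closed. It is shown in \cite[Section~3]{AGH} that there
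are in fact no Jordan blocks, but we shall not need this.

Throughout, $\|\cdot\|$ is the $L^2$ norm, the scalar product is linear in its
first argument, and $C$ is a positive constant that may change from line to
line. Functions with a jump at $0$ are differentiated on each half-line
separately.

\section{Reminder on the problem without barrier}\label{s2}

\subsection{Decaying solutions}

Set $\omega=e^{2\pi i/3}$ and $w_\pm(z)=\Ai(\omega^{\pm1}z)$. By
Appendix~\ref{AppA},
\begin{equation}\label{w}
 w_\pm''(z)=z\,w_\pm(z)\,,\qquad w_-(z)=\overline{w_+(\bar z)}\,,\qquad
 w_+w_-'-w_+'w_-=\frac{i}{2\pi}\,.
\end{equation}
In particular, the functions $x\mapsto w_\pm(\lambda-ix)$ solve
\begin{equation}\label{ode}
 -u''+ixu=\lambda u\,.
\end{equation}
For $\pm x\ge0$ we have
$\omega^{\pm1}(\lambda-ix)=e^{\pm i\pi/6}|x|+\omega^{\pm1}\lambda$. By
\eqref{lip}, the exponent $\varphi$ of \eqref{airy} is at most
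$-\frac{\sqrt2}{3}|x|^{3/2}+|\lambda||x|^{1/2}+|\lambda|^{3/2}$ at this point.
Young's inequality then gives
\begin{equation}\label{decay}
 |w_\pm(\lambda-ix)|\le C\exp\bigl(C|\lambda|^{3/2}-\tfrac13|x|^{3/2}\bigr)\,,
 \qquad \lambda\in\C\,,\quad \pm x\ge0\,.
\end{equation}
By Cauchy's inequalities in $\lambda$, each derivative of $w_\pm$ obeys a bound
of the same form. This justifies the integrations by parts and the
differentiations in $\lambda$ performed on these solutions below.

\subsection{The operator on the line}

Let $\A^+$ be $-d^2/dx^2+ix$ on
$\CD(\A^+)=\{u\in H^2(\R): xu\in L^2(\R)\}$. The following lemma is well known
(see \cite{Hel}).

\begin{lemma}\label{free}
The operator $\A^+$ has compact resolvent and empty spectrum. Its resolvent is
bounded from $L^2(\R)$ to $H^2(\R)$.
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(\R)$, and by density for $u\in\CD(\A^+)$, integration by
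parts gives
\begin{align*}
 \|(\A^++1)u\|^2&=\|u''\|^2+\|xu\|^2+2\,\Re\sca{u'}{iu}+2\|u'\|^2+\|u\|^2\\
 &\ge\|u''\|^2+\|xu\|^2+\tfrac12\|u\|^2\,.
\end{align*}
The last line is the square of a complete norm on $\CD(\A^+)$, for which the
embedding in $L^2$ is compact. Thus $\A^++1$ is injective with closed range.
If $g$ is orthogonal to the range, then $-g''-ixg+g=0$. Its Fourier transform
is therefore $c\,e^{-\xi^3/3-\xi}$, which lies in $L^2$ only if $c=0$. Hence
$\A^++1$ has a compact inverse, and the spectrum consists of eigenvalues. There
are none, since an eigenfunction would have Fourier transform
$c\,e^{\xi^3/3-\lambda\xi}$. The $H^2$ bound follows from the inequality above.
\end{proof}

\section{The operator with barrier: semigroup and spectrum}\label{s3}

Let $\CD$ be the space of $u\in H^2(\R_-)\times H^2(\R_+)$ such that
$xu\in L^2$ and $u'(0_+)=u'(0_-)$. Within $\CD$, the domain of $\A^+$ is
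defined by $[u]=0$ and that of $\A_1^+$ by $u'(0)=\kappa[u]$. Integration by
parts gives
\begin{equation}\label{green}
 \Re\sca{-u''+ixu}{u}=\|u'\|^2+\Re\bigl(u'(0)\,\overline{[u]}\bigr)\,,
 \qquad u\in\CD\,.
\end{equation}
We introduce the entire function
\[
 f(\lambda)=2\pi\,w_+'(\lambda)\,w_-'(\lambda)
 =2\pi\,\Ai'(\omega\lambda)\,\Ai'(\omega^{-1}\lambda)
\]
and the family
\begin{equation}\label{psi}
 \psi_\lambda(x)=-2\pi i\,w_\mp'(\lambda)\,w_\pm(\lambda-ix)
 \qquad\text{for }\pm x>0\,.
\end{equation}
By \eqref{w} and \eqref{decay}, $\psi_\lambda$ belongs to $\CD$, solves
\eqref{ode} on each half-line, and satisfies
\begin{equation}\label{bv}
 [\psi_\lambda]=1\,,\qquad \psi_\lambda'(0)=-f(\lambda)\,.
\end{equation}
Taking $u=\psi_\lambda$ in \eqref{green}, we find
$\Re f(\lambda)=\|\psi_\lambda'\|^2-\Re\lambda\,\|\psi_\lambda\|^2$. For real
$\lambda$ we have $f(\lambda)=2\pi|w_\pm'(\lambda)|^2$, and the Wronskian in
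\eqref{w} prevents $w_+'$ and $w_-'$ from vanishing together. Hence
\begin{equation}\label{pos}
 \Re f(\lambda)>0\qquad\text{if }\ \Re\lambda<0\ \text{ or }\ \lambda\in\R\,.
\end{equation}
We can now prove part (i) of the theorem.

\begin{proposition}\label{spec}
The operator $\A_1^+$ has compact resolvent, its spectrum is the set of zeros
of $f+\kappa$, and $-\A_1^+$ generates a contraction semigroup.
\end{proposition}

\begin{proof}
Fix $\lambda\in\C$. By \eqref{bv}, each $u\in\CD$ can be written uniquely as
$u=v+c\,\psi_\lambda$ with $v\in\CD(\A^+)$ and $c\in\C$, and
$u\in\CD(\A_1^+)$ if and only if $v'(0)=c\,(f(\lambda)+\kappa)$. In that case
$(\A_1^+-\lambda)u=(\A^+-\lambda)v$.

If $f(\lambda)+\kappa=0$, then $\psi_\lambda$ is an eigenfunction. Otherwise,
Lemma~\ref{free} shows that $\A_1^+-\lambda$ is bijective, with the compact
inverse
\begin{equation}\label{krein}
 (\A_1^+-\lambda)^{-1}g=v+\frac{v'(0)}{f(\lambda)+\kappa}\,\psi_\lambda\,,
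 \qquad v=(\A^+-\lambda)^{-1}g\,.
\end{equation}
By \eqref{pos}, this is the case for $\lambda=-1$. Finally, $\A_1^+$ is densely
defined, and $\Re\sca{\A_1^+u}{u}=\|u'\|^2+\kappa|[u]|^2\ge0$ by \eqref{green}.
So $\A_1^+$ is maximal accretive, and the Lumer--Phillips theorem gives the
semigroup.
\end{proof}

\begin{remark}
In \cite{GHH} the operator is introduced through the form
$\int(u'\bar v'+ixu\bar v)\,dx+\kappa[u]\overline{[v]}$. By integration by
parts, the operator of this form is an accretive extension of $\A_1^+$. The two
therefore coincide, by maximality.
\end{remark}

\section{Localization of the eigenvalues}\label{s4}

Part (ii) is immediate for $\kappa=0$, since $f(\lambda_n^\pm)=0$. For
$\kappa>0$ it follows from Proposition~\ref{spec} and the next statement.

\begin{proposition}\label{loc}
Let $\kappa>0$. For $n$ large enough, $f+\kappa$ has exactly one zero in the
disk $|\lambda-\lambda_n^\pm|<2\kappa|\lambda_n^\pm|^{-1}$, and none on its
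boundary.
\end{proposition}

\begin{proof}
Write $\mu=\lambda_n^\pm$, with $n$ so large that $|\mu|\ge1$. We have
$w_\mp'(\mu)=0$ and $f'=2\pi\lambda\,(w_+w_-'+w_+'w_-)$, so \eqref{w} gives
\[
 f(\mu)=0\,,\qquad f'(\mu)=\mp i\mu\,.
\]
The exponent $\varphi$ of \eqref{airy} vanishes at $\omega\mu$ and at
$\omega^{-1}\mu$, because these points have argument $\pi$ or $\pm\pi/3$. On
the disk $|\lambda-\mu|\le|\mu|^{-1/2}$, \eqref{lip} shows that
$\varphi(\omega\lambda)$ and $\varphi(\omega^{-1}\lambda)$ are at most
$\sqrt2$. Hence $|f|\le C|\mu|^{1/2}$ on this disk, with $C$ independent of
$n$. By Cauchy's inequalities, $|f''|\le C|\mu|^{3/2}$ on the concentric disk
of half the radius. Taylor's formula now yields
\[
 \bigl|\bigl(f(\mu+t/\mu)+\kappa\bigr)-(\kappa\mp it)\bigr|
 \le C|\mu|^{-1/2}|t|^2\,,\qquad |t|\le\tfrac12|\mu|^{1/2}\,.
\]
For large $n$, this holds on the circle $|t|=2\kappa$ with a right-hand side
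smaller than $\kappa$. The function $\kappa\mp it$ has modulus at least
$\kappa$ on this circle and has one zero inside. We conclude by Rouch\'e's
theorem.
\end{proof}

\section{Proof of completeness}\label{s5}

\subsection{An inequality on the half-line}

We compare the decaying solutions with their derivative at the origin. Let
\[
 d_\pm(\lambda)=
 \frac{|w_\pm'(\lambda)|}{\|w_\pm(\lambda-i\,\cdot\,)\|_{L^2(\R_\pm)}}\,.
\]

\begin{lemma}\label{key}
There is a constant $c>0$ such that
\begin{align}
 d_\pm(\lambda)&\ge c\,|\Re\lambda|^{3/4}&&\text{if }\ \Re\lambda<0\,,
 \label{k1}\\
 d_\pm(\lambda)&\ge c\,(1+|\lambda|)^{-3/4}&&\text{if }\ \pm\Im\lambda\le0\,.
 \label{k2}
\end{align}
\end{lemma}

\begin{proof}
Since $d_-(\lambda)=d_+(\bar\lambda)$, we only treat $d=d_+(\lambda)$. Let $u$
be the function $w_+(\lambda-ix)$ normalized in $L^2(\R_+)$, so that
$|u'(0)|=d$, and let $s=\sup_{\R_+}|u|$. Multiplying \eqref{ode} by $\bar u$
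and integrating over $\R_+$, we get
\begin{equation}\label{energy}
 \|u'\|^2+i\int_0^\infty x|u|^2\,dx-\lambda=-u'(0)\,\overline{u(0)}\,.
\end{equation}
The right-hand side has modulus at most $sd$. From
$|u(x)|^2=-2\,\Re\int_x^\infty u'\bar u$ we get $s^2\le2\|u'\|$. Moreover,
\[
 \int_0^\infty x|u|^2\,dx=\int_0^\infty\Bigl(1-\int_0^t|u|^2\,dx\Bigr)dt
 \ge\int_0^{1/s^2}(1-s^2t)\,dt=\frac1{2s^2}\,.
\]
The real and imaginary parts of \eqref{energy} therefore give
\begin{equation}\label{two}
 d\ge\frac{s^3}{4}-\frac{\Re\lambda}{s}\,,\qquad
 d\ge\frac1{2s^3}-\frac{\Im\lambda}{s}\,.
\end{equation}
If $\Re\lambda<0$, one of the numbers $s^3$ and $|\Re\lambda|/s$ is at least
$|\Re\lambda|^{3/4}$, so the first inequality gives \eqref{k1}.

Now let $\Im\lambda\le0$. If $s^4\le8(1+|\lambda|)$, the second inequality
gives \eqref{k2}. Otherwise the first gives $d\ge s^3/8\ge1/8$, and \eqref{k2}
holds again.
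\end{proof}

\subsection{Density of the generalized eigenfunctions}

Part (iii) is equivalent to the following statement.

\begin{proposition}\label{comp}
If $h\in L^2(\R)$ is orthogonal to all generalized eigenfunctions of $\A_1^+$,
then $h=0$.
\end{proposition}

\begin{proof}
Set
\[
 P_\pm(\lambda)=\int_{\R_\pm}w_\pm(\lambda-ix)\,\overline{h(x)}\,dx\,,\qquad
 Q_\pm=\frac{P_\pm}{w_\pm'}\,.
\]
The functions $P_\pm$ are entire, and $|Q_\pm|\le\|h\|/d_\pm$ by the
Cauchy--Schwarz inequality. Lemma~\ref{key} thus gives
\begin{gather}
 |Q_\pm(\lambda)|\le C(1+|\lambda|)\qquad
 \text{if }\ \Re\lambda\le-1\ \text{ or }\ \pm\Im\lambda\le0\,,\label{Q1}\\
 Q_\pm(\lambda)\to0\qquad\text{as }\lambda\to-\infty\,.\label{Q2}
\end{gather}
We study the quotient
\begin{equation}\label{F}
 F(\lambda):=\frac{\sca{\psi_\lambda}{h}}{f(\lambda)+\kappa}
 =-i\,\frac{f(\lambda)}{f(\lambda)+\kappa}\,
 \bigl(Q_+(\lambda)+Q_-(\lambda)\bigr)\,,
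\end{equation}
where the second expression comes from \eqref{psi}.

\medskip\noindent\textit{Step 1: $F$ is entire, of order at most $3/2$.}
Let $\mu$ be a zero of $f+\kappa$ of multiplicity $m$, and let
$u_j=\partial_\lambda^j\psi_\lambda|_{\lambda=\mu}\in\CD$. By \eqref{bv},
\[
 \psi_\lambda'(0)-\kappa[\psi_\lambda]=-(f(\lambda)+\kappa)\,.
\]
Differentiating this identity and \eqref{ode} in $\lambda$, we see that
$u_j\in\CD(\A_1^+)$ and $(\A_1^+-\mu)u_j=j\,u_{j-1}$ for $0\le j<m$ (with
$u_{-1}=0$). These $u_j$ are generalized eigenfunctions, so
$\sca{\psi_\lambda}{h}$ vanishes at $\mu$ to order at least $m$. Hence $F$ is
entire. By \eqref{decay} and \eqref{airy}, both $\sca{\psi_\lambda}{h}$ and
$f+\kappa$ have order at most $3/2$. By Theorem~\ref{quot}, so does $F$.

\medskip\noindent\textit{Step 2: $F=0$.}
On the set $\Sigma=\{\Re\lambda\le-1\}\cup\R$ we have $|f|\le|f+\kappa|$, by
\eqref{pos} and because $\kappa\ge0$. Hence, by \eqref{F} and \eqref{Q1},
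\[
 |F(\lambda)|\le|Q_+(\lambda)|+|Q_-(\lambda)|\le C(1+|\lambda|)\,,
 \qquad\lambda\in\Sigma\,.
\]
The complement of $\Sigma$ consists of two sectors of opening $\pi/2$ with
vertex $-1$. Since $3/2<2$, Theorem~\ref{PL} applies to
$F(\lambda)/(\lambda+2)$ in each of them. Thus
$|F(\lambda)|\le C(1+|\lambda|)$ on $\C$, and $F$ is a polynomial by
Liouville's theorem. By \eqref{Q2} it tends to $0$ as $\lambda\to-\infty$, so
$F=0$.

\medskip\noindent\textit{Step 3: $P_+=P_-=0$.}
By \eqref{F}, we now have $Q_+=-Q_-$ as meromorphic functions. The bound
\eqref{Q1} holds for $Q_+$ in the closed lower half-plane and for $Q_-$ in the
closed upper half-plane. Hence $Q_+$ has no poles and is bounded by
$C(1+|\lambda|)$ on $\C$. Liouville's theorem and \eqref{Q2} give
$Q_+=Q_-=0$.

\medskip\noindent\textit{Step 4: $h=0$.}
Fix a sign, and let
$M_k(\lambda)=\int_{\R_\pm}x^k\,w_\pm(\lambda-ix)\,\overline{h(x)}\,dx$.
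The Airy equation in \eqref{w} gives
\[
 M_k''=\lambda M_k-iM_{k+1}\,.
\]
Since $M_0=P_\pm=0$, all the $M_k$ vanish. In particular, all the moments of
$g(x)=\mathbf 1_{\R_\pm}(x)\,w_\pm(-ix)\,\overline{h(x)}$ are zero. The Fourier
transform of $g$ is entire by \eqref{decay}, and all its derivatives vanish at
$0$, so $g=0$. As the zeros of $w_\pm$ are isolated, $h=0$ almost everywhere
on $\R_\pm$.
\end{proof}

Propositions~\ref{spec}, \ref{loc} and \ref{comp} together prove
Theorem~\ref{main}.

\appendix
\section*{Appendices}

\section{Facts on the Airy function}\label{AppA}

The following facts can be found in \cite[Section~10.4]{AS}. The function
$\Ai$ is entire, real on $\R$, and solves $\Ai''(z)=z\,\Ai(z)$. The zeros
$a_n'$ of $\Ai'$ are negative and tend to $-\infty$. With
$\omega=e^{2\pi i/3}$, one has the Wronskian identity
\[
 \omega^{-1}\Ai(\omega z)\,\Ai'(\omega^{-1}z)
 -\omega\,\Ai'(\omega z)\,\Ai(\omega^{-1}z)=\frac{i}{2\pi}\,.
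\]
Let $\varphi(z)=-\frac23\,\Re z^{3/2}$, where $|\arg z|\le\pi$. Then
\begin{equation}\label{airy}
 |\Ai(z)|\le C\,e^{\varphi(z)}\,,\qquad
 |\Ai'(z)|\le C\,(1+|z|)^{1/4}\,e^{\varphi(z)}\,,\qquad z\in\C\,.
\end{equation}
This is read off from the leading terms of \cite[10.4.59, 10.4.61]{AS} when
$|\arg z|\le2\pi/3$. In the remaining sector
$\varphi(z)=\frac23|\Im(-z)^{3/2}|$, and one uses \cite[10.4.60, 10.4.62]{AS}.

The function $\varphi$ is continuous on $\C$ and vanishes on the rays
$\arg z=\pm\pi/3$ and $\arg z=\pi$. Off the negative axis,
$|\nabla\varphi(z)|=|z|^{1/2}$. Consequently,
\begin{equation}\label{lip}
 |\varphi(z+\zeta)-\varphi(z)|\le|\zeta|\,(|z|+|\zeta|)^{1/2}\,,
 \qquad z,\zeta\in\C\,.
\end{equation}

\section{Two theorems on entire functions}\label{AppB}

An entire function $F$ has order at most $\rho$ if
$|F(\lambda)|\le C_\beta\exp(|\lambda|^\beta)$ on $\C$ for every $\beta>\rho$.
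The first theorem is a standard consequence of Hadamard's factorization (see
\cite[Chapter~I]{Le}). For the second, see \cite[Section~5.61]{Ti}.

\begin{theorem}\label{quot}
If the quotient of two entire functions of order at most $\rho$ is entire, then
it has order at most $\rho$.
\end{theorem}

\begin{theorem}[Phragm\'en--Lindel\"of]\label{PL}
Let $F$ be holomorphic near a closed sector of opening $\pi/2$ and bounded on
its boundary. If $|F(\lambda)|\le C\exp(|\lambda|^\beta)$ in the sector for
some $\beta\in(0,2)$, then $F$ is bounded in the sector.
\end{theorem}

\end{document}
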